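\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
\vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
\def\dashint{\Xint-}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\loc}{\mathrm{loc}}
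\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Coefficients depending on the solution]{Gradient regularity for non-uniformly elliptic functionals with coefficients depending on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local gradient H\"older continuity for scalar minimizers of integrals with $(p,q)$-growth whose energy density $f(x,u,Du)$ is only $\alpha$-H\"older continuous in $(x,u)$. For the model $\mathfrak c(x,u)F(Du)$ this was obtained by De Filippis and Mingione when $p>n$, a restriction they suspected to be necessary. We show that it is not. If $q-p$ is small in terms of $n,p,\alpha$, the result holds for general densities whenever $p>n-2$, and hence for every $p>1$ in dimensions two and three. For the model with an even and nearly homogeneous $F$, it holds for every $p>1$ in all dimensions. The proof combines a finite difference estimate on thin layers between level sets with comparison arguments that freeze $x$ and $u$ separately.
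\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Schauder theory for variational integrals with $(p,q)$-growth is by now well developed when the coefficients depend only on the space variable. Much less is known when they also depend on the solution. The functional is then neither convex nor differentiable, and a discontinuity of the minimizer would produce a discontinuous coefficient.

The model for this article is the functional
\begin{equation}\label{model}
w\mapsto\int_\Omega \cc(x,w)F(Dw)\,dx,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $w$ is scalar. Fix $1<p\le q$, $\alpha\in(0,1]$, $\mu\in[0,1]$ and $0<\nu\le L$, and put $\br z:=(\mu^2+|z|^2)^{1/2}$. The integrand satisfies
\begin{equation}\label{assF}
\left\{
\begin{aligned}
&F\in C^1(\R^n)\cap C^2(\R^n\setminus\{0\}),\\
&\nu\br z^p\le F(z)\le L\bigl(\br z^p+\br z^q\bigr),\\
&\nu\br z^{p-2}|\xi|^2\le\partial^2F(z)\xi\cdot\xi,\qquad
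|\partial^2F(z)|\le L\bigl(\br z^{p-2}+\br z^{q-2}\bigr)
\end{aligned}\right.
\end{equation}
for $z\ne0$ and $\xi\in\R^n$, and the coefficient satisfies
\begin{equation}\label{assc}
\nu\le\cc\le L,\qquad
|\cc(x_1,y_1)-\cc(x_2,y_2)|\le L\bigl(|x_1-x_2|+|y_1-y_2|\bigr)^\alpha .
\end{equation}

De Filippis and Mingione \cite[Theorem~3]{DM1} proved that minimizers of \eqref{model} have locally H\"older continuous gradient if
\begin{equation}\label{DMrange}
p>n\qquad\text{and}\qquad
\frac qp\le1+\frac15\Bigl(1-\frac np\Bigr)\frac{\alpha^2}{n^2}.
\end{equation}
The first condition makes $x\mapsto\cc(x,u(x))$ H\"older continuous by the Sobolev embedding. It replaces the De Giorgi--Nash--Moser theory, which is unavailable for $p<q$. In the introduction and in Remark~3 of \cite{DM1}, the authors state that they suspect $p>n$ to be necessary, by analogy with vectorial problems, where dependence on $u$ creates singularities. Our aim is to answer this question, and the answer is negative in every dimension. We know of no earlier result under \eqref{assF}--\eqref{assc} with $p<q$ and $p\le n$, even for smooth $\cc$.

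We shall in fact treat general densities $f(x,y,z)$, among them the following.
\begin{enumerate}
\item[$(1)$] Non-differentiable functionals with $p=q$, whose theory is due to Giaquinta and Giusti \cite{GG} and Manfredi \cite{Man}.
\item[$(2)$] The model \eqref{model}, for instance with the anisotropic integrand
\begin{equation}\label{aniso}
F(z)=|z|^p+\sum_{i=1}^n|z_i|^{p_i},\qquad 2\le p\le p_i\le q.
\end{equation}
\item[$(3)$] Double phase densities $a(x,y)(1+|z|^2)^{p/2}+b(x,y)(1+|z|^2)^{q/2}$ with two bounded, H\"older continuous coefficients $a,b\ge0$ such that $a+b\ge\nu$. Here the solution itself selects the active phase.
\end{enumerate}

The systematic study of \eqref{assF} began with Marcellini \cite{Mar1,Mar2}. For densities $f(x,z)$, Esposito, Leonetti and Mingione \cite{ELM} found the threshold $q/p=1+\alpha/n$, and Schauder estimates below it were established in \cite{DM2}. See \cite{DDH} for recent work at nearly linear growth. Dependence on $u$ is allowed in \cite{BCM} for densities controlled by $|z|^p+a(x)|z|^q$, where De Giorgi's method still applies.

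Our strategy has a parallel in the work of Oh and Pandey \cite{OP} on equations with two modulating coefficients. They freeze one coefficient, apply to the half-frozen problem a finite difference estimate of the type used in \cite{ELM,CM}, and only then freeze the other. The same order appears here, with the variables $x$ and $u$ in place of the two coefficients. Near a point where $|Du|=M$ is large, we first freeze $x$ on a ball much larger than $1/M$. The variable $u$ cannot be frozen on that ball, but it can be frozen on a thin layer between two level sets. There we prove a difference estimate which says, for $p>n-2$, that points with nearly the same value of $u$ have nearly the same gradient. Some layer is then close to a flat slab, and such a slab carries too much energy.

The difference estimate uses localized translations together with the maximum and the minimum of two competitors. This device comes from Savin and Valdinoci \cite{SV}, and it was made quantitative by Cinti, Serra and Valdinoci \cite{CSV}. From \cite{DM1} we take the idea of absorbing non-uniform ellipticity into small powers of $M$.

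The results are stated in Section~\ref{sec2}, and Section~\ref{sec3} gathers the tools. Section~\ref{sec4} contains the comparison estimates, and Section~\ref{sec5} the difference estimate and the a priori Lipschitz bound. The two main theorems are proved in Sections~\ref{sec6} and~\ref{sec7}.

\section{Main results}\label{sec2}

\noindent We consider the functional
\[
\J(w,U):=\int_U\bigl[f(x,w,Dw)+\hh(x,w)\bigr]\,dx,
\]
where $\hh$ is a Carath\'eodory function and
\begin{equation}\label{assf}
\left\{
\begin{aligned}
&f(x,y,\cdot)\text{ satisfies \eqref{assF} for every }(x,y)\in\Omega\times\R,\\
&|f(x_1,y_1,z)-f(x_2,y_2,z)|\le L\bigl(|x_1-x_2|+|y_1-y_2|\bigr)^\alpha(1+|z|)^q,\\
&|\hh|\le L,\qquad|\hh(x,y_1)-\hh(x,y_2)|\le L|y_1-y_2|^\alpha .
\end{aligned}\right.
\end{equation}
A function $u\in W^{1,1}_\loc(\Omega)$ is a \emph{minimizer} if, for every ball $B\Subset\Omega$, the energy $\J(u,B)$ is finite and $\J(u,B)\le\J(w,B)$ for all $w\in u+W^{1,1}_0(B)$. We write $\data:=(n,p,q,\alpha,\nu,L)$.

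\begin{theorem}\label{thmA}
Let $p>\max\{1,n-2\}$ and $\alpha\in(0,1]$. There exists $\ve\equiv\ve(n,p,\alpha)>0$ with the following property. If \eqref{assf} holds with $q<p+\ve$, then every minimizer $u$ of $\J$ has locally H\"older continuous gradient. Moreover, for $B_r\Subset\Omega$ with $r\le1$, the norm $\|Du\|_{L^\infty(B_{r/2})}$ is bounded in terms of $\data$, $r$, $\|u\|_{L^p(B_r)}$ and $\J(u,B_r)$.
\end{theorem}

Theorem~\ref{thmA} applies to \eqref{model} under \eqref{assF} and \eqref{assc} alone. For $n=2,3$ it places no restriction on $p$. It concerns minimizers of $\J$ itself, and no assumption on the Lavrentiev gap is made.

Under an additional condition on $F$, the lower bound on $p$ disappears in all dimensions.

\begin{theorem}\label{thmB}
Let $p>1$ and $\alpha\in(0,1]$. There exists $\ve\equiv\ve(n,p,\alpha)>0$ with the following property. Let $f(x,y,z)=\cc(x,y)F(z)$, where \eqref{assF} and \eqref{assc} hold with $q<p+\ve$, and let $\hh$ be as in \eqref{assf}. If
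\begin{equation}\label{index}
F(-z)=F(z)\qquad\text{and}\qquad
\limsup_{|z|\to\infty}\Bigl|\frac{\partial F(z)\cdot z}{F(z)}-p\Bigr|<\ve,
\end{equation}
then every minimizer of $\J$ has locally H\"older continuous gradient.
\end{theorem}

For the integrands \eqref{aniso}, condition \eqref{index} follows from $q<p+\ve$. In both theorems $\ve$ is independent of $\nu$ and $L$.

\begin{remark}
We do not decide whether Theorem~\ref{thmA} extends to general densities with $n\ge4$ and $p\le n-2$. The number $\ve$ can be computed from the proof but is not optimized. In particular, for \eqref{model} with $p>n$ we do not claim to improve the explicit range \eqref{DMrange}.
\end{remark}

\section{Preliminaries}\label{sec3}

\subsection{Notations}
We set
\[
\bar p:=\max\{p,2\},\qquad\theta:=\min\{1,p-1\},\qquad\tau_hv(x):=v(x+h)-v(x).
\]
Throughout, $0<\ve\le\min\{\frac12,\frac{p-1}{5n}\}$ and $q\le p+\ve$. The number $\ve$ will be decreased finitely many times, in terms of $n,p,\alpha$ only.

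Constants denoted by $C$ depend only on $n,p,\alpha$. Constants denoted by $c$ may also depend on $\data$, on $\ve$, and on further quantities when this is stated. When a number $M\ge1$ has been fixed, we write
\[
A\preceq B\quad\text{(or $B\succeq A$)}\qquad\text{if}\qquad A\le c\,M^{C\ve}B .
\]
Thus, for $\sigma\equiv\sigma(n,p,\alpha)>0$, the relation $M^\sigma\preceq1$ fails once $\ve$ is small and then $M$ is large.

\subsection{Elementary estimates}
Let $F$ satisfy \eqref{assF}. By convexity, $|\partial F(z)|\le c(\br z^{p-1}+\br z^{q-1})$. Hence, for $|z|,|z_1|,|z_2|\le10M$,
\begin{gather}
F(z)+\br z|\partial F(z)|+\br z^2|\partial^2F(z)|\preceq\br z^p,\label{upper}\\
|\partial F(z_1)-\partial F(z_2)|\preceq M^{p-1-\theta}|z_1-z_2|^\theta.\label{holder}
\end{gather}
For all $z_1,z_2\in\R^n$, ellipticity gives
\begin{equation}\label{breg}
\mathcal R(z_1,z_2):=F(z_1)-F(z_2)-\partial F(z_2)\cdot(z_1-z_2)
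\ge\frac1c\bigl(\br{z_1}+\br{z_2}\bigr)^{p-2}|z_1-z_2|^2 .
\end{equation}
If $N\ge1$, $|z_2|\le N$ and $0<t\le1$, we deduce, by considering the case $|z_1-z_2|\ge tN$, that
\begin{equation}\label{L1}
|z_1-z_2|\le tN+c\,t^{1-\bar p}N^{1-p}\,\mathcal R(z_1,z_2).
\end{equation}

We need two standard lemmas with explicit dependence of the constants.

\begin{lemma}\label{iter}
Let $I:[s_0,t_0]\to[0,\infty)$ be bounded, and suppose that $I(s)\le\vartheta I(t)+A(t-s)^{-m}+B$ for $s_0\le s<t\le t_0$, where $\vartheta\in(0,1)$, $m>0$ and $A,B\ge0$. Then
\[
I(s_0)\le c(m)(1-\vartheta)^{-m-1}\bigl[A(t_0-s_0)^{-m}+B\bigr].
\]
\end{lemma}

\begin{proof}
Iterate along $s_i=s_0+(1-\tau^i)(t_0-s_0)$, where $\tau^m=(1+\vartheta)/2$.
\end{proof}

\begin{lemma}\label{bdd}
Let $\rho\le1\le K$ and $u\in W^{1,p}(B_\rho)$. Suppose that both $u$ and $-u$ satisfy
\begin{equation}\label{cacc}
\int_{B_s\cap\{u>k\}}|Du|^p\,dx\le K\int_{B_t\cap\{u>k\}}\Bigl[1+\Bigl(\frac{u-k}{t-s}\Bigr)^q\Bigr]dx
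\end{equation}
for all $k\in\R$ and $0<s<t\le\rho$. Then
$\sup_{B_{\rho/2}}|u|\le c\,[K\rho^{-1}(1+\|u\|_{L^q(B_\rho)})]^C$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $k_j=(2-2^{-j})k$, $\rho_j=(1+2^{-j})\rho/2$ and $Y_j=\int_{B_{\rho_j}}(u-k_j)_+^q\,dx$. Then $|B_{\rho_j}\cap\{u>k_{j+1}\}|\le2^{(j+1)q}k^{-q}Y_j$. Combining this with \eqref{cacc}, H\"older's inequality and the Sobolev inequality with exponent $p^\sharp=pn/(n-1)$, we get
\[
Y_{j+1}\le c^{j+1}(K/\rho)^C\,k^{-q(1-q/p^\sharp)}\,Y_j^{1+\frac q{pn}} .
\]
Since $1-q/p^\sharp\ge1/(2n)$, it follows that $Y_j\to0$ for some $k$ of the asserted size. The same applies to $-u$.
\end{proof}

\subsection{Known regularity results and autonomous problems}

\begin{lemma}\label{known}
\textup{(i)} If $F$ satisfies \eqref{assF}, then every minimizer $w$ of $\int F(Dw)\,dx$ is of class $C^1$.

\textup{(ii)} If in addition $|Dw|\le N$ in $B_r$, then $\osc_{B_\varrho}Dw\le c(\varrho/r)^{\beta_0}$ for $\varrho\le r/2$, where $c$ and $\beta_0>0$ depend on $\data$ and $N$.

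\textup{(iii)} Let $g(x,y,\cdot)\in C^1(\R^n)\cap C^2(\R^n\setminus\{0\})$ be convex and non-negative. Suppose that, for some $L'>0$ and $0\le\gamma<p-\alpha$,
\begin{gather*}
g(x,y,z)+\br z^2|\partial_z^2g(x,y,z)|\le L'\br z^p,\\
|g(x_1,y_1,z)-g(x_2,y_2,z)|\le L'\bigl(|x_1-x_2|+|y_1-y_2|\bigr)^\alpha(1+|z|)^\gamma .
\end{gather*}
If $f=\delta\br z^p+g$ with $\delta>0$ and $\hh$ is as in \eqref{assf}, then the minimizers of $\J$ are of class $C^1$.
\end{lemma}

Parts (i) and (iii) are special cases of \cite[Theorem~1]{DM1}; for (i), note that $q/p\le1+\frac{p-1}{5np}$. They will be used only qualitatively. Part (ii) is the classical estimate for equations of $p$-Laplace type \cite{Man,Lie}, applied after $F$ has been modified outside $B_{N+1}$ so as to have standard $p$-growth. We include the short proof of the next, essentially known, estimates (cf.\ \cite{Mar2}).

\begin{lemma}\label{auto}
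Let $w$ be a minimizer of $\int F(Dw)\,dx$ in $B_r$. If $s<t<r$, $1\le k\le N$ and $|Dw|\le N$ in $B_t$, then
\begin{equation}\label{sub}
\sup_{B_s}(|Dw|-k)_+^2\le\frac{c\,\Gamma^n}{(t-s)^n}\int_{B_t}(|Dw|-k)_+^2\,dx,
\qquad\Gamma:=N^{q-p}\Bigl(\frac Nk\Bigr)^{|p-2|}.
\end{equation}
Moreover,
\begin{equation}\label{lip}
\sup_{B_{r/2}}|Dw|\le c\Bigl(1+\dashint_{B_r}|Dw|^p\,dx\Bigr)^{\frac1{p-n\ve}} .
\end{equation}
\end{lemma}

\begin{proof}
On the open set $\{Dw\ne0\}$ the Euler--Lagrange equation is locally uniformly elliptic. There $w\in W^{2,2}_\loc$ and $\operatorname{div}(\partial^2F(Dw)D\partial_ew)=0$ for every unit vector $e$. Hence $(\partial_ew-k)_+$ is a subsolution in $B_t$ of a linear equation with ellipticity ratio at most $c\Gamma$, since only the coefficients on $\{\partial_ew>k\}$ matter. Moser's iteration with the Sobolev exponent $2n/(n-1)$ gives the local bound with constant $c\Gamma^n$. Taking the supremum over $e$ yields \eqref{sub}.

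For \eqref{lip}, rescale to $r=1$ and let $N(t)=\max\{2,\sup_{B_t}|Dw|\}$ for $\frac12\le t\le\frac34$. Apply \eqref{sub} with $N=N(t)$ and $k=N/2$. Its right-hand side is at most $cN^{2-p+n\ve}(t-s)^{-n}\int_{B_1}|Dw|^p\,dx$. According to whether or not this is smaller than $N^2/16$, we obtain
\[
N(s)\le\tfrac34N(t)+2+c\Bigl((t-s)^{-n}\int_{B_1}|Dw|^p\,dx\Bigr)^{\frac1{p-n\ve}},
\]
and Lemma~\ref{iter} applies.
\end{proof}

\section{Comparison estimates and a pointwise gradient bound}\label{sec4}

\noindent All balls in this section are centered at $x_0$ unless another center is displayed. Let $F$ satisfy \eqref{assF} and let $F(Du)\in L^1(B_r)$. We denote by $w_r$ the unique minimizer of $\int_{B_r}F(Dw)\,dx$ in $u+W^{1,p}_0(B_r)$, and we set
\[
\mathcal E(r):=\dashint_{B_r}F(Du)\,dx,\qquad
\mathcal D(r):=\dashint_{B_r}\bigl[F(Du)-F(Dw_r)\bigr]dx .
\]
By the maximum principle, $\inf_{B_r}u\le w_r\le\sup_{B_r}u$. Comparing $w_r$ with $w_r+t(u-w_r)$ and letting $t\downarrow0$, monotone convergence gives $\int_{B_r}\partial F(Dw_r)\cdot(Du-Dw_r)\,dx\ge0$. Therefore
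\begin{equation}\label{RD}
\dashint_{B_r}\mathcal R(Du,Dw_r)\,dx\le\mathcal D(r).
\end{equation}

The first lemma freezes both $x$ and $u$ at scales below $1/M$.

\begin{lemma}\label{freeze}
Assume \eqref{assf}. Let $u$ be a minimizer of $\J$ with $|Du|\le2M$ in $B_r\Subset\Omega$, where $M\ge1$ and $Mr\le1$, and let $F=f(x_0,u(x_0),\cdot)$. Then
$\mathcal D(r)\preceq M^p(Mr)^\beta$ for some $\beta\equiv\beta(n,p,\alpha)\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be Lipschitz, with $\varphi=0$ on $\partial B_r$ and $|D\varphi|\le M$, and let $0<t\le1$. Both $u$ and $u+t\varphi$ differ from $u(x_0)$ by at most $3Mr$. Minimality, \eqref{assf} and \eqref{holder} give
\[
-t\dashint_{B_r}\partial F(Du)\cdot D\varphi\,dx\preceq M^p\bigl[(Mr)^\alpha+t^{1+\theta}\bigr].
\]
We choose $t=(Mr)^{\alpha/2}$. By linearity, every Lipschitz $\varphi$ vanishing on $\partial B_r$ then satisfies
\begin{equation}\label{EL}
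\Bigl|\dashint_{B_r}\partial F(Du)\cdot D\varphi\,dx\Bigr|\preceq M^{p-1}(Mr)^{\alpha\theta/2}\|D\varphi\|_\infty .
\end{equation}

Let $w=w_r$, so that $\dashint_{B_r}|Dw|^p\,dx\preceq M^p$ and $|u-w|\le4Mr$. For $0<\tau\le\frac14$ take a cut-off function $\eta$ supported in $B_{(1-\tau)r}$, with $\eta=1$ on $B_{(1-2\tau)r}$ and $|D\eta|\le2/(\tau r)$. Estimate \eqref{lip} on balls of radius $\tau r$ gives $\|D(\eta(u-w))\|_\infty\preceq\tau^{-2n}M$. Since $u-w$ vanishes on $\partial B_r$, the Poincar\'e inequality in the radial direction and H\"older's inequality give
\[
\dashint_{B_r}\bigl|D\bigl((1-\eta)(u-w)\bigr)\bigr|\,dx
\le\frac c{|B_r|}\int_{B_r\setminus B_{(1-2\tau)r}}|Du-Dw|\,dx\preceq\tau^{1-1/p}M .
\]
By convexity, \eqref{EL} and \eqref{upper},
\[
\mathcal D(r)\le\dashint_{B_r}\partial F(Du)\cdot D(u-w)\,dx
\preceq M^p\bigl[(Mr)^{\alpha\theta/2}\tau^{-2n}+\tau^{1-1/p}\bigr].
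\]
It remains to take $\tau=\frac14(Mr)^{\alpha\theta/(8n)}$.
\end{proof}

The second lemma is an iteration over increasing levels and decreasing radii, in the manner of Kilpel\"ainen and Mal\'y \cite{KM}. It does not assume that $Du$ is bounded.

\begin{lemma}\label{point}
There is $C_1\equiv C_1(n,p)$ with the following property. Let $\beta\in(0,1]$, let $x_0$ be a Lebesgue point of $Du$, and suppose that
\begin{equation}\label{pointhyp}
\mathcal E(r_0)\le M^{p-C_1\ve},\qquad
\mathcal D(r)\le M^{-C_1\ve}\Bigl(\frac r{r_0}\Bigr)^\beta\bigl(M^p+\mathcal E(r)\bigr)\quad\text{for }0<r\le r_0 .
\end{equation}
If $M\ge M_0(\data,\ve,\beta)$, then $|Du(x_0)|\le M/2$.
\end{lemma}

\begin{proof}
In this proof $c$ may depend on $\beta$, while the exponents hidden in $\preceq$ depend only on $n,p$ and not on $C_1$. Put $r_j=4^{-j}r_0$, $B^j=B_{r_j}$, $w^j=w_{r_j}$, $\delta_j=M^{-C_1\ve}4^{-j\beta}$ and
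\[
k_0=\frac M4,\qquad k_{j+1}=\max\Bigl\{k_j,\sup_{B^{j+1}}|Dw^j|\Bigr\}.
\]
We prove by induction that
\begin{equation}\label{ind}
\mathcal E(r_j)\le M^{p+2\ve}\qquad\text{and}\qquad k_j\le M/2 .
\end{equation}
This holds for $j=0$. Assume it for all indices $i\le j$. For such $i$, \eqref{lip} gives $|Dw^i|\le N$ in $\frac12B^i$ with $M\le N\preceq M$, and \eqref{pointhyp} gives $\mathcal D(r_i)\preceq M^p\delta_i$. By \eqref{RD} and \eqref{L1} with $t=\delta_i^{1/\bar p}$,
\begin{equation}\label{close}
\dashint_{\frac12B^i}|Du-Dw^i|\,dx\preceq M\delta_i^{1/\bar p}.
\end{equation}
We also have
\begin{equation}\label{tail}
\dashint_{B^i}(|Du|-k_i)_+\,dx\preceq M\delta_i^{1/\bar p}.
\end{equation}
For $i=0$ this follows from \eqref{pointhyp}. For $i\ge1$ it follows from \eqref{close} with index $i-1$, because $|Dw^{i-1}|\le k_i$ in $B^i$. Now \eqref{sub}, \eqref{close} and \eqref{tail} yield
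\[
(k_{i+1}-k_i)^2\preceq M\dashint_{\frac12B^i}(|Dw^i|-k_i)_+\,dx\preceq M^2\delta_i^{1/\bar p}.
\]
Summing over $i\le j$, we get $k_{j+1}-k_0\preceq M^{1-C_1\ve/(2\bar p)}$. This is at most $M/4$ if first $C_1$ and then $M_0$ are large, independently of $j$. With such a choice the averages of $|Du-Dw^j|$ and of $\mathcal R(Du,Dw^j)$ over $B^{j+1}$ are also at most $M$ and $M^p$, respectively. Since $|Dw^j|\le M/2$ in $B^{j+1}$, the definition of $\mathcal R$ gives $\mathcal E(r_{j+1})\le cM^q\le M^{p+2\ve}$. This proves \eqref{ind}. Letting $i\to\infty$ in \eqref{tail} completes the proof.
\end{proof}

\section{Difference estimate and a priori Lipschitz bound}\label{sec5}

\noindent This section contains the main part of the argument. The assumption $p>n-2$ is used only here.

\begin{theorem}\label{apriori}
Let $p>\max\{1,n-2\}$ and assume \eqref{assf} with $q\le p+\ve$, where $\ve\equiv\ve(n,p,\alpha)$ is sufficiently small. Let $u\in C^1(\Omega)$ be a minimizer of $\J$, and let $B\Subset\Omega$ be a ball of radius at most $1$ with $\|u\|_{L^q(B)}\le L_0$. Then
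\[
\sup_{x\in B}\,\dist(x,\partial B)^{1/\ve}|Du(x)|\le M_0(\data,L_0).
\]
\end{theorem}

\begin{proof}
Here $c$ may depend on $L_0$. Let the supremum be attained at $x_0$ and suppose that it exceeds $M_0\ge1$. Put $M=|Du(x_0)|$ and $d=\dist(x_0,\partial B)$. Then $M\ge M_0$ and $d\ge M^{-\ve}$. With $\rho=(1-2^{-\ve})d$, the choice of $x_0$ gives
\begin{equation}\label{double}
|Du|\le2M\quad\text{in }B_\rho(x_0),\qquad\rho^{-1}\le cM^\ve .
\end{equation}
We shall reach a contradiction in six steps, for $\ve$ small and $M_0$ large.

\step{Step 1: Rescaling and energy growth.}
Let $0<s<t\le\rho$ and compare $u$ with $u-\eta(u-k)_+$, where $\eta$ is a cut-off function between $B_s(x_0)$ and $B_t(x_0)$. By \eqref{double}, $|Du|^q\le cM^\ve|Du|^p$. Thus $I(s):=\int_{B_s(x_0)\cap\{u>k\}}|Du|^p\,dx$ satisfies
\[
I(s)\le cM^\ve\bigl[I(t)-I(s)\bigr]+c\int_{B_t(x_0)\cap\{u>k\}}\Bigl[1+\Bigl(\frac{u-k}{t-s}\Bigr)^q\Bigr]dx .
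\]
Filling the hole and using Lemma~\ref{iter}, we obtain \eqref{cacc} with $K\preceq1$, and likewise for $-u$. By Lemma~\ref{bdd}, $|u|\preceq1$ in $B_{\rho/2}(x_0)$.

We now define
\[
v(x):=u(x_0+x/M),\qquad R:=M^{\alpha/(n+2)} .
\]
Balls without a displayed center are from now on centered at the origin. For large $M$ we have $4R/M\le\rho$, so that $|Dv|\le2$ in $B_{2R}$. Apply \eqref{cacc} with $s=r/M$, $t=2r/M$ and $k=\inf_{B_t(x_0)}u$. This gives
\begin{equation}\label{growth}
\int_{B_r}|Dv|^p\,dx\preceq r^{n-p}\qquad\text{for }1\le r\le R .
\end{equation}

\step{Step 2: Non-degeneracy.}
We claim that
\begin{equation}\label{nondeg}
\lambda:=\osc_{B_1}v\succeq1 .
\end{equation}
Let $F=f(x_0,u(x_0),\cdot)$ and $r_0=M^{-1-C_2\ve}$. If $C_2\equiv C_2(n,p,\alpha)$ is large, Lemma~\ref{freeze} gives the second condition in \eqref{pointhyp}. Since $|Du(x_0)|=M$, Lemma~\ref{point} shows that the first one fails. Using \eqref{upper}, and then \eqref{cacc} with radii $r_0$ and $2r_0\le1/M$, we find
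\[
M^p\preceq\mathcal E(r_0)\preceq1+\dashint_{B_{r_0}(x_0)}|Du|^p\,dx
\preceq1+(\lambda/r_0)^q\preceq1+M^p\lambda^q .
\]
The term $1$ can be absorbed, and \eqref{nondeg} follows.

\step{Step 3: Freezing the space variable.}
Set
\[
g(y,z):=M^{-p}f(x_0,y,Mz),\qquad\G(w):=\int_{B_R}g(w,Dw)\,dx .
\]
We call $w$ \emph{admissible} if it is Lipschitz, $|Dw|\le10$ in $B_R$, and $w=v$ near $\partial B_R$. For admissible $w$, minimality and \eqref{assf} give
\begin{equation}\label{almost}
\G(v)-\G(w)\preceq R^n\bigl[(R/M)^\alpha+M^{-p}\bigr]\le2R^{-1}.
\end{equation}
Moreover, \eqref{assf} and \eqref{upper}--\eqref{breg} imply, for $|z|,|z_1|,|z_2|\le10$,
\begin{gather}
|g(y_1,z)-g(y_2,z)|\preceq|y_1-y_2|^\alpha,\label{g1}\\
\tfrac1c|z_1-z_2|^{\bar p}\le g(y,z_1)+g(y,z_2)-2g\bigl(y,\tfrac{z_1+z_2}2\bigr)\preceq|z_1-z_2|^{1+\theta},\label{g2}\\
g(y,z)+|z||\partial_zg(y,z)|+|z|^2|\partial_z^2g(y,z)|\preceq|z|^p+M^{-p}.\label{g3}
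\end{gather}

\step{Step 4: The difference estimate.}
Let $|h|\le R/100$. Let $\phi$ be a Lipschitz function supported in $B_3$, with $0\le\phi\le s\le1$ and $|D\phi|\le\kappa\le1$. We prove that the set $A_h:=\{x\in B_3:|\tau_hv|<\phi\}$ satisfies
\begin{equation}\label{diff}
\int_{A_h}|\tau_hDv|^{\bar p}\,dx\preceq R^{-1}+|h|^2R^{n-2-p}+\bigl(s^\alpha+\kappa^{1+\theta}\bigr)|A_h| .
\end{equation}

Take $\zeta\in C_0^\infty(B_R)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{R/2}$ and $|D\zeta|\le4/R$. For $|t|\le1$ the map $\Phi_t(x)=x+t\zeta(x)h$ is a diffeomorphism of $B_R$, and $v_t:=v\circ\Phi_t^{-1}$ is admissible with $|Dv_t|\le3$. A change of variables gives
\[
\G(v_t)=\int_{B_R}g\bigl(v,(D\Phi_t)^{-T}Dv\bigr)\det D\Phi_t\,dx .
\]
The first argument of $g$ does not depend on $t$. Hence the integrand is of class $C^2$ in $t$, and by \eqref{g3} its second derivative is $\preceq|h|^2R^{-2}(|Dv|^p+M^{-p})$. By \eqref{growth},
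\[
\G(v_1)+\G(v_{-1})-2\G(v)\preceq|h|^2R^{n-2-p}.
\]
Applying \eqref{almost} to $v_1$, we see that $\bar v:=v_{-1}$ satisfies
\begin{equation}\label{shift}
\G(\bar v)-\G(v)\preceq R^{-1}+|h|^2R^{n-2-p},\qquad\bar v=v(\cdot+h)\ \text{ in }B_{R/4}.
\end{equation}

With $m=(v+\bar v)/2$, consider the admissible functions
\[
W^+=\max\{v,\bar v,m+\phi/2\},\qquad W^-=\min\{v,\bar v,m-\phi/2\}.
\]
On $A_h$ we have $W^\pm=m\pm\phi/2$. At almost every point outside $A_h$, the pairs $(W^\pm,DW^\pm)$ coincide with $(v,Dv)$ and $(\bar v,D\bar v)$ in some order. Thus \eqref{almost} for $W^\pm$ and \eqref{shift} give
\[
\int_{A_h}\bigl[g(v,Dv)+g(\bar v,D\bar v)-g(W^+,DW^+)-g(W^-,DW^-)\bigr]dx\preceq R^{-1}+|h|^2R^{n-2-p}.
\]
We now freeze the remaining variable. On $A_h$ the four functions differ from $m$ by at most $s$. By \eqref{g1}, replacing the first argument of $g$ by $m$ in each term causes an error $\preceq s^\alpha$. By the upper bound in \eqref{g2},
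\[
g(m,DW^+)+g(m,DW^-)-2g(m,Dm)\preceq\kappa^{1+\theta}.
\]
The lower bound in \eqref{g2}, applied to $Dv$ and $D\bar v$, now yields \eqref{diff}.

\step{Step 5: Selection of a thin layer.}
Since $p>n-2$, the number $a:=\min\{1,p+2-n\}$ is positive. We set
\[
\ell=R^{-a/4},\qquad s=\ell^{1+\alpha/2},\qquad\sigma=\frac{a\alpha\theta}8,\qquad
T=R^{\frac\sigma{(n+2)(\bar p+1)}} .
\]
The numbers $\ell,s,T$ are powers of $M$ whose exponents depend only on $n,p,\alpha$. In view of \eqref{nondeg}, we may therefore assume that $30\ell\le\lambda$, $4s\le\ell$ and $4\le T\le R/200$.

Let $J$ be the middle third of the interval $v(\overline{B_1})$. Since $|Dv|\le2$, each of the sets $B_2\cap\{v\le\inf J\}$ and $B_2\cap\{v\ge\sup J\}$ contains a ball of radius $\lambda/6$. For an open interval $I\subset J$ put
\[
S_I:=\{x\in B_R:v(x)\in I\},\qquad\chi_I:=\min\bigl\{1,(v-\inf I)_+/|I|\bigr\}.
\]
By \eqref{nondeg} and the Poincar\'e inequality,
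\begin{equation}\label{iso}
\inf_{b\in\R}\int_{B_2}|\chi_I-b|\,dx\succeq1,\qquad\int_{B_2\cap S_I}|Dv|\,dx\succeq|I| .
\end{equation}

The set function
\[
\mm(I):=|B_3\cap S_I|+T^{-n}|B_{3T}\cap S_I|+T^{p-n}\int_{B_{3T}\cap S_I}|Dv|^p\,dx
\]
extends to a measure on $J$, and its total mass is $\preceq1$ by \eqref{growth}. Hence there is an open interval $I^*\subset J$ of length $5\ell$ with $\mm(I^*)\preceq\ell$. Let $I'$ be the concentric interval of length $\ell$, and let $\psi(y)=(1-\dist(y,I')/\ell)_+$. We use \eqref{diff} with $\phi=s\,\zeta_0\,\psi(v)$ and $\kappa=4s/\ell$, where $\zeta_0$ is a cut-off function between $B_2$ and $B_3$ with $|D\zeta_0|\le2$.

If $|h|<2T$ and $x\in A_h$, then $x\in B_3\cap S_{I^*}$ and $x+h\in B_{3T}\cap S_{I^*}$. Therefore
\[
\int_{B_{2T}}|A_h|\,dh\le T^n\mm(I^*)^2\preceq T^n\ell^2 .
\]
By the choice of the parameters, $R^{-a}\le s\ell R^{-\sigma}$ and $(s^\alpha+\kappa^{1+\theta})\ell^2\le c\,s\ell R^{-\sigma}$. Integrating \eqref{diff} in $h$, we obtain
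\begin{equation}\label{int}
\int_{B_{2T}}\int_{A_h}|\tau_hDv|^{\bar p}\,dx\,dh\preceq s\ell\,T^{n+2}R^{-\sigma}=s\ell\,T^{-(n+2)\bar p}.
\end{equation}

The interval $I'$ contains at least $\ell/(2s)$ disjoint open intervals of length $s$. If $I$ is one of them, $x\in B_2\cap S_I$ and $x'\in B_T\cap S_I$, then $|x'-x|<2T$ and $x\in A_{x'-x}$. By \eqref{int} and Chebyshev's inequality, one of these intervals satisfies both
\begin{equation}\label{layer}
\mm(I)\preceq s\quad\text{and}\quad
\int_{B_2\cap S_I}\int_{B_T\cap S_I}|Dv(x')-Dv(x)|^{\bar p}\,dx'\,dx\preceq s^2\,T^{-(n+2)\bar p}.
\end{equation}
We fix this $I$ and write $S=S_I$ and $\chi=\chi_I$.

We know that $|B_2\cap S|\preceq s$, that $\int_{B_2\cap S}|Dv|\,dx\succeq s$ and that $|Dv|\le2$. Hence $|Dv|\succeq1$ on a subset of $B_2\cap S$ of measure $\succeq s$. By \eqref{layer}, this subset contains a point $x$ for which $Z:=Dv(x)$ satisfies
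\begin{equation}\label{Z}
|Z|\succeq1,\qquad\int_{B_T\cap S}|Dv-Z|^{\bar p}\,dx'\preceq s\,T^{-(n+2)\bar p}.
\end{equation}

\step{Step 6: Flatness of the layer and conclusion.}
We have $|Z|^{\bar p}\le c|Dv|^p+c|Dv-Z|^{\bar p}$. So \eqref{Z} and the bound $\mm(I)\preceq s$ give $|B_T\cap S|\preceq sT^{n-p}$. Since $D\chi=s^{-1}\mathbf 1_SDv$, it follows that
\begin{equation}\label{areaup}
\int_{B_T}|D\chi|\,dx\preceq T^{n-p}.
\end{equation}
H\"older's inequality and \eqref{Z} also give $\int_{B_T\cap S}|Dv-Z|\,dx\preceq sT^{-2}$. Hence, for $\xi\perp Z$ with $|\xi|\le T-2$,
\[
\int_{B_2}|\chi(x+\xi)-\chi(x)|\,dx\le\int_{B_T}|D\chi\cdot\xi|\,dx
\le\frac Ts\int_{B_T\cap S}|Dv-Z|\,dx\preceq T^{-1}.
\]
For $\ve$ small and $M_0$ large, this is less than half of the first quantity in \eqref{iso}. The Poincar\'e inequality then shows that $\int_{B_2(\xi)}|D\chi|\,dx\succeq1$ for every such $\xi$. There are at least $T^{n-1}/c$ disjoint balls of this form, all contained in $B_T$. Together with \eqref{areaup}, this gives $T^{p-1}\preceq1$. Since $p>1$ and $T$ is a fixed positive power of $M$, we have reached a contradiction.
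\end{proof}

\section{Proof of Theorem \ref{thmA}: approximation and conclusion}\label{sec6}

\noindent We approximate $f$ from below, as is done for autonomous integrands in \cite{CKP}. This is why no hypothesis on the Lavrentiev gap is needed.

\step{Step 1: The approximating densities.}
Fix $\delta\equiv\delta(n,p,\nu)>0$ so small that $\hat f:=f-\delta\br z^p$ satisfies the lower bounds in \eqref{assF} with $\nu/2$ in place of $\nu$. Fix $m\in(1,\frac32]$ such that
\[
\gamma:=q\,\frac{m-1}{p-1}<p-1 ;
\]
in particular $m<p$. For large $j$ define
\[
\hat f_j(x,y,z):=\min_{z'\in\R^n}\Bigl\{\hat f(x,y,z')+j|z-z'|+\frac1m|z-z'|^m\Bigr\},
\qquad f_j:=\delta\br z^p+\hat f_j .
\]
The functions $\hat f_j$ are convex in $z$, and $0\le\hat f_j\le\hat f_{j+1}\le\hat f$.

We suppress $(x,y)$. The Legendre transform of $\hat f_j$ is $\hat f^*+\Psi$, where $\Psi(\sigma)=(|\sigma|-j)_+^{m'}/m'$ and $m'=m/(m-1)\ge3$. It is strictly convex, so $\hat f_j\in C^1(\R^n)$. The minimum point $z'$ is determined by
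\[
z=z'+\partial\Psi(\sigma),\qquad\sigma=\partial\hat f(z')=\partial\hat f_j(z).
\]
There are radii $R_j\to\infty$, independent of $(x,y)$, such that $|\partial\hat f|\le j$ in $B_{R_j}$. Thus $z'=z$ and $f_j=f$ for $|z|<R_j$. By the inverse function theorem, $\hat f_j\in C^2(\R^n\setminus\{0\})$ and
\begin{equation}\label{hess}
\partial^2\hat f_j(z)=\bigl[\partial^2\hat f(z')^{-1}+\partial^2\Psi(\sigma)\bigr]^{-1}.
\end{equation}

Suppose that $z'\ne z$. Then $|z'|\ge R_j$, so $\sigma\cdot z'\ge\hat f(z')-\hat f(0)\ge|z'|^p/c$. Since $z-z'$ is a positive multiple of $\sigma$, we obtain
\begin{equation}\label{zprime}
\max\{|z'|,|z-z'|\}\le|z|,\qquad
\tfrac1c|z'|^{p-1}\le|\sigma|=j+|z-z'|^{m-1}\le c|z'|^{q-1}.
\end{equation}
Moreover, the eigenvalues of $\partial^2\Psi(\sigma)$ are at least $|z-z'|/|\sigma|$. If $|z'|\ge|z|/2$, then \eqref{hess} gives $|\partial^2\hat f_j(z)|\le c|\partial^2\hat f(z')|\le c|z|^{q-2}$. If $|z'|<|z|/2$, it gives
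\begin{equation}\label{hess2}
|\partial^2\hat f_j(z)|\le c|\sigma|/|z|\le c|z|^{q-2}.
\end{equation}
Finally, if $z'$ is the minimum point for $(x_2,y_2,z)$, then
\begin{equation}\label{holj}
\hat f_j(x_1,y_1,z)-\hat f_j(x_2,y_2,z)\le L\bigl(|x_1-x_2|+|y_1-y_2|\bigr)^\alpha(1+|z'|)^q .
\end{equation}
Hence the $f_j$ satisfy \eqref{assf} with the same $p,q,\alpha,\mu$ and with constants independent of $j$.

For fixed $j$, \eqref{zprime} gives $|z'|\le c_j(1+|z|)^{(m-1)/(p-1)}$. The last factor in \eqref{holj} is therefore at most $c_j(1+|z|)^\gamma$. Also $|z'|<|z|/2$ for large $|z|$, and then the first inequality in \eqref{hess2} gives $|\partial^2\hat f_j(z)|\le c_j|z|^{m-2}$. Choosing $z'=0$ in the definition shows that $\hat f_j\le c_j(1+|z|)^m$. Since $m<p$, the function $g=\hat f_j$ satisfies the assumptions of Lemma~\ref{known}(iii).

\step{Step 2: Lipschitz continuity.}
Let $B=B_r\Subset\Omega$ with $r\le1$. By the direct method, the functional
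\[
\J_j(w):=\int_B\bigl[f_j(x,w,Dw)+\hh(x,w)+\min\{|w-u|,1\}\bigr]dx
\]
has a minimizer $u_j$ in $u+W^{1,p}_0(B)$. Its lower order term satisfies \eqref{assf} with $L+1$ in place of $L$. Since $\J_j(u_j)\le\J_j(u)\le\J(u,B)$, the sequence $u_j$ is bounded in $W^{1,p}(B)$, and hence in $L^q(B)$. Along a subsequence, $u_j\rightharpoonup u_\infty$ in $W^{1,p}(B)$.

Lower semicontinuity \cite[Theorem~4.5]{Giu} gives $\J_i(u_\infty)\le\liminf_j\J_j(u_j)\le\J(u,B)$ for every $i$. By monotone convergence,
\[
\J(u_\infty,B)+\int_B\min\{|u_\infty-u|,1\}\,dx\le\J(u,B).
\]
The minimality of $u$ forces $u_\infty=u$. By Step~1 and Lemma~\ref{known}(iii), $u_j\in C^1(B)$. Theorem~\ref{apriori}, applied in $B_{3r/4}$, bounds $\|Du_j\|_{L^\infty(B_{r/2})}$ independently of $j$. This proves the Lipschitz bound in Theorem~\ref{thmA}.

\step{Step 3: H\"older continuity of the gradient.}
This step uses only \eqref{assf} and the local Lipschitz continuity of $u$. Let $|Du|\le2M$ in an open set $\Omega_0\Subset\Omega$, with $M\ge1$, and let $c$ depend on $M$. Take $B_r(x_0)\Subset\Omega_0$ with $Mr\le1$, and let $F=f(x_0,u(x_0),\cdot)$. Lemma~\ref{freeze} gives $\mathcal D(r)\le cr^\beta$, and \eqref{lip} gives $|Dw_r|\le c$ in $B_{r/2}(x_0)$. By \eqref{RD}, \eqref{L1} and Lemma~\ref{known}(ii),
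\[
\dashint_{B_\varrho(x_0)}|Du-Dw_r(x_0)|\,dx\le c\Bigl(\frac r\varrho\Bigr)^nr^{\beta/\bar p}+c\Bigl(\frac\varrho r\Bigr)^{\beta_0}
\qquad\text{for }\varrho\le r/4 .
\]
For $\varrho=\frac14r^{1+\beta/(2n\bar p)}$, the right-hand side is bounded by a constant times a positive power of $\varrho$. By Campanato's theorem, $Du$ is locally H\"older continuous. \qed

\section{Proof of Theorem \ref{thmB}: freezing at the extreme levels}\label{sec7}

\noindent We first prove that $u$ is H\"older continuous, with an exponent depending only on $n$ and $p$. As in the work of DiBenedetto, Gianazza and Vespri \cite{DGV}, we use that De Giorgi's argument involves only a bounded range of levels and so tolerates a small gap. To keep the gap independent of $L/\nu$, we run the argument in a layer next to the infimum or the supremum of $u$, where $\cc$ varies by at most a factor of two.

By \eqref{index}, there is $R_0$ such that
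\begin{equation}\label{hom}
t^{p-\ve}F(z)\le F(tz)\le t^{p+\ve}F(z)\qquad\text{for }|z|\ge R_0,\ t\ge1 .
\end{equation}
Since $F$ is even and convex, $F(tz+\xi)\le c(1+F(z)+F(\xi))$ for $0\le t\le1$, with $c$ depending also on $R_0$. Comparing $u$ with $u-\eta(u-k)_+$ and applying Lemma~\ref{iter} to $\int_{B_s\cap\{u>k\}}F(Du)\,dx$, we obtain \eqref{cacc} for $u$, and similarly for $-u$. By Lemma~\ref{bdd}, $u$ is locally bounded.

Fix open sets $\Omega_0\Subset\Omega_1\Subset\Omega$, a point $x_0\in\Omega_0$, and $k_*>0$ with $L(2k_*)^\alpha\le\nu$. Let $\delta\equiv\delta(n,p)\in(0,\frac12)$ be the number determined in Step~2, and let $\ve$ be so small that $\delta^{-\ve}\le2$. In Steps~1 and~2, the constants $c$ depend only on $n$ and $p$, and not on $\delta$.

\step{Step 1: Normalization.}
For large $E$, the set $K_E:=\{F\le E\}$ is a symmetric convex body. We denote its polar by $K_E^\circ$. By John's theorem there is a symmetric positive definite matrix $P$ with $P\overline{B_1}\subset K_E\subset\sqrt n\,P\overline{B_1}$. For $0<k\le k_*$ let
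\[
U(k,E):=x_0+2\sqrt n\,k\,K_E^\circ,\qquad N:=(4\sqrt n)^{p+1}.
\]
By \eqref{hom}, $K_{NE}\supset4\sqrt n\,K_E$. Consequently
\begin{equation}\label{nest}
U(k,NE)\subset x_0+kP^{-1}\overline{B_{1/2}},\qquad x_0+kP^{-1}B_2\subset U(k,E).
\end{equation}
The inradius of $K_E$ tends to infinity with $E$. We can therefore fix $E_0\ge2L\nu^{-1}\delta^{-p}$, independent of $x_0$, such that for $E\ge E_0$ the following hold: $U(k_*,E)\subset\Omega_1$, the diameter of $U(k_*,E)$ is at most $k_*$, and $|Pz|\ge R_0$ whenever $|z|\ge\delta$.

The function $\tilde F(z):=F(Pz)/E$ then satisfies \eqref{hom} for $|z|\ge\delta$. It is at most $1$ on $\partial B_1$ and at least $1$ on $\partial B_{\sqrt n}$. Since $\delta^{-\ve}\le2$, it follows that $l^p/c\le\tilde F\le cl^p$ on $\partial B_l$ for $\delta\le l\le1$. With $p_0=(p+1)/2$, we deduce that for such $l$ and all $z$,
\begin{equation}\label{Ft}
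\frac{l^p}c\Bigl[\Bigl(\frac{|z|}l\Bigr)^{p_0}-1\Bigr]\le\tilde F(z)\le c\,l^p\Bigl(1+\frac{|z|}l\Bigr)^{p+1},
\qquad\tilde F(2z)\le c\bigl(\tilde F(z)+l^p\bigr).
\end{equation}

\step{Step 2: Reduction of the oscillation.}
Let $E\ge E_0$, $\omega>0$ and $k=\min\{\omega,k_*\}$. We claim that
\begin{equation}\label{red}
\osc_{U(k,E)}u\le\omega\quad\Longrightarrow\quad\osc_{U(k,NE)}u\le\omega-\delta k .
\end{equation}
Let $b=\inf_{U(k,E)}u$ and $\tilde u(x)=u(x_0+kP^{-1}x)$. The functions $(\tilde u-b)/k$ and $(b+\omega-\tilde u)/k$ are non-negative in $B_2$. One of them, which we call $w$, is at least $\frac12$ on half of $B_1$. As $F$ is even, $F(Du)=E\tilde F(Dw)$ at corresponding points.

Let $\delta\le l\le1$ and $\frac12\le s<t\le2$, and put $A(l,t)=B_t\cap\{w<l\}$. We compare $w$ with $w+\eta(l-w)_+$, where $\eta$ is a cut-off function between $B_s$ and $B_t$. On $A(l,t)$ both functions take values in $[0,1]$. By the choice of $k_*$, all values of $\cc$ that occur differ by at most a factor of two. Hence
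\[
\int_{A(l,t)}\tilde F(Dw)\,dx\le2\int_{A(l,t)}\tilde F\bigl((1-\eta)Dw+(l-w)D\eta\bigr)dx+\delta^p|A(l,t)| .
\]
By convexity, \eqref{Ft}, hole filling and Lemma~\ref{iter}, we get $\int_{A(l,s)}\tilde F(Dw)\,dx\le cl^p(t-s)^{-p-1}|A(l,t)|$. The lower bound in \eqref{Ft} then gives
\begin{equation}\label{DG}
\int_{A(l,s)}|Dw|^{p_0}\,dx\le\frac{c\,l^{p_0}}{(t-s)^{p+1}}|A(l,t)| .
\end{equation}

We conclude by De Giorgi's argument. For $i\ge1$ with $2^{-i}\ge\delta$, the Poincar\'e inequality for the truncation of $w$ between $2^{-i-1}$ and $2^{-i}$, together with \eqref{DG}, gives
\[
|A(2^{-i-1},1)|\le c\,|A(2^{-i},1)\setminus A(2^{-i-1},1)|^{1-1/p_0}.
\]
Raising this to the power $p_0/(p_0-1)$ and summing, we obtain $|A(2^{-i},1)|\le c\,i^{-(1-1/p_0)}$. Next suppose that $2^{-i-1}\ge\delta$, and let $t_j=(1+2^{-j})/2$ and $a_j=|A(2^{-i}t_j,t_j)|$. The Sobolev inequality in $W^{1,1}$ and \eqref{DG} give $a_{j+1}^{1-1/n}\le c^{j+1}a_j$. So $a_j\to0$ if $a_0$ is below a threshold depending on $n,p$, which is the case for a suitable $i\equiv i(n,p)$. We define $\delta:=2^{-i-1}$. Then all the levels used lie in $[\delta,1]$, and $w\ge\delta$ in $B_{1/2}$. By \eqref{nest}, this proves \eqref{red}.

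\step{Step 3: H\"older continuity of $u$.}
Let $\omega_0=k_*+\osc_{\Omega_1}u$, $k_j=\min\{\omega_j,k_*\}$ and $\omega_{j+1}=\omega_j-\delta k_j$. By \eqref{red}, the oscillation of $u$ on $U(k_j,N^jE_0)$ is at most $\omega_j$. After finitely many steps, $k_j=\omega_j$ and $\omega_{j+1}=(1-\delta)\omega_j$. Since $F(z)\ge\nu|z|^p$, the set $U(k_j,N^jE_0)$ contains the ball with center $x_0$ and radius $k_j(N^jE_0/\nu)^{-1/p}$. Therefore $u\in C^{0,\gamma}_\loc(\Omega)$ with $\gamma\equiv\gamma(n,p)\in(0,1)$.

\step{Step 4: Conclusion.}
From now on $c$ may depend on $u$, $F$ and $\Omega_0$. For small $r$, the functions $u$ and $w_r$ of Section~\ref{sec4} differ from $u(x_0)$ by at most $cr^\gamma$ in $B_r(x_0)$. Minimality and \eqref{assc} give
\[
\mathcal D(r)\le c\,r^{\alpha\gamma}\bigl(1+\mathcal E(r)\bigr).
\]
Take $r_0=M^{-1/(2n)}$, so that $\mathcal E(r_0)\le cM^{1/2}$. If $C_1\ve<\alpha\gamma/(2n)$, then \eqref{pointhyp} holds with $\beta=\alpha\gamma$ for all large $M$, uniformly in $x_0\in\Omega_0$. Lemma~\ref{point} shows that $Du\in L^\infty(\Omega_0)$. Since $f=\cc F$ satisfies \eqref{assf} with modified constants, Step~3 of Section~\ref{sec6} completes the proof. \qed

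\end{document}
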